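\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\dom}{\preccurlyeq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Vanishing Novikov--Shubin invariants]
{Vanishing Novikov--Shubin invariants for closed aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum near zero of the Hodge Laplacian on the
universal covering of a closed aspherical manifold. Lott and L\"uck
conjectured that the Novikov--Shubin invariants, which measure the
polynomial decay of this spectrum, are positive. We show that one of
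them vanishes for some closed smooth aspherical manifold in each even
dimension $n\geq22$ and each odd dimension $n\geq33$. We also obtain a
closed aspherical manifold whose spectral density function lies
between two powers of the logarithm at all small energies.
\end{abstract}

\maketitle

\section{Preliminaries and main results}

\subsection{Main definitions}
Let $\Gamma$ be a discrete group and $(C,\partial)$ a finite chain
complex of finitely generated Hilbert $\Gamma$-modules, with
Laplacians $\Delta_q=\partial\partial^*+\partial^*\partial$ on $C_q$.
Set
\[
F_q(C;\lambda)=\tr_\Gamma\mathbf 1_{[0,\lambda^2]}(\Delta_q),\qquad
b_q(C)=F_q(C;0),
\]
\[
\Phi(C;\lambda)=\sum_q\bigl(F_q(C;\lambda)-b_q(C)\bigr).
\]
For a cell complex, or a pair, with a proper cocompact action of
$\Gamma$, this notation refers to the square summable cellular chains.
For a compact connected manifold or a finite connected complex $M$, it
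refers to the universal covering $\wt M$ and to $\Gamma=\pi_1M$. Thus
$b_q(M)$ always denotes an $L^2$-Betti number. The Novikov--Shubin
invariants of the Laplacians are
\[
\alpha_q(M)=\liminf_{\lambda\to0^+}
\frac{\log\bigl(F_q(M;\lambda)-b_q(M)\bigr)}{\log\lambda}\in[0,\infty].
\]

If $M$ is closed and Riemannian, one may use instead the Hodge
Laplacian on $q$-forms on $\wt M$. Near zero, this changes $F_q$ only
by a bounded dilation of $\lambda$ \cite[Chapter~2]{Lu02}. Hence
$\alpha_q(M)>0$ means that the heat trace $\tr_\Gamma e^{-t\Delta_q}$
converges to $b_q(M)$ at a polynomial rate as $t\to\infty$.

We are interested in the case when $M$ is aspherical, that is, when
$\wt M$ is contractible. All manifolds below are smooth and oriented,
and the corners of products are rounded.

\subsection{Main statements}

\begin{thm}\label{t:main}
Let $n\geq22$ be even, or let $n\geq33$ be odd. There are a closed
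aspherical $n$-manifold $M$ with residually finite fundamental group
and a degree $q$ such that
\[
\limsup_{\lambda\to0^+}\,|\log\lambda|^{a}
\bigl(F_q(M;\lambda)-b_q(M)\bigr)>0,
\]
where $a=8$ for even $n$ and $a=12$ for odd $n$. In particular,
$\alpha_q(M)=0$.
\end{thm}

In a larger dimension we have a lower bound at every small energy.

\begin{thm}\label{t:all}
There are a closed aspherical manifold $M$ of dimension $154$ and
constants $c,C>0$ such that, for all small $\lambda>0$,
\[
c\,|\log\lambda|^{-8}\leq\Phi(M;\lambda)\leq C\,|\log\lambda|^{-1}.
\]
For any Riemannian metric on $M$ there is $c'>0$ such that the Hodge
Laplacians on $\wt M$ satisfy, for all large $t$,
\[
\sum_q\bigl(\tr_\Gamma e^{-t\Delta_q}-b_q(M)\bigr)\geq c'(\log t)^{-8}.
\]
\end{thm}

Both theorems will be deduced from the next one. Its essential feature
is that the degree $6$ exceeds half of the dimension.

\begin{thm}\label{t:eleven}
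There is a compact aspherical $11$-manifold $N_0$ with nonempty
boundary and residually finite fundamental group, homotopy equivalent
to a finite $6$-complex, such that
\[
b_6(N_0)=0,\qquad F_6(N_0;\lambda)\geq c\,|\log\lambda|^{-4}
\]
for some $c>0$ and all small $\lambda>0$.
\end{thm}

\begin{remark}
For each $n$, the proof of Theorem~\ref{t:main} gives a finite list of
manifolds, at least one of which has the stated property. It does not
determine which one. We do not claim that the dimensions or the powers
of the logarithm are optimal.
\end{remark}

\subsection{History of the problem}
The invariants $\alpha_q$ go back to Novikov and Shubin, and their
homotopy invariance is due to Gromov and Shubin \cite{GS}. Lott and
L\"uck \cite{LL} studied them for $3$-manifolds and conjectured that
they are always positive. This holds when the fundamental group is
virtually abelian or virtually free (see \cite{Lu02,Sa}). Among closed
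aspherical manifolds, it holds for locally symmetric spaces \cite{Ol},
and for all those whose fundamental group has a nontrivial elementary
amenable normal subgroup \cite{We}. For residually finite groups,
L\"uck \cite{Lu94} proved the bound
$\Phi(M;\lambda)\leq C|\log\lambda|^{-1}$.

Grabowski \cite{Gr} disproved the general conjecture. He found
elements of integral group rings whose spectral density functions are
at least of order $|\log\lambda|^{-1-\delta}$. Kotowski and Vir\'ag
\cite{KV} obtained the order $|\log\lambda|^{-2}$ over lamplighter
groups and lattices in $\mathrm{Sol}$. The standard way to turn such
an element into a complex or a manifold is to attach a cell to a
sphere, and it gives spaces that are not aspherical. We know of no
earlier closed aspherical manifold with a vanishing invariant.

Our proof uses several known ideas. The small spectrum comes from
exponentially accurate quasimodes of a difference operator, of the
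kind studied by Trefethen and Chapman \cite{TC}. As in \cite{Gr}, the
point is that they occur with polynomial density. We transfer this
spectrum to a graph-wreath product \cite{KM}, by a variant of the
computation of Davis and Leary \cite{DL} for Artin groups.

The passage to closed manifolds follows the strategy of Avramidi, Okun
and Schreve \cite{AOS21,AOS24} for mod $p$ and torsion homology
growth. One thickens a classifying space below twice its dimension,
takes products, applies the reflection trick of Davis \cite{Da83}, and
cuts along walls as in \cite{OS}. We also need a vanishing theorem
from \cite{AOS24}. In those papers the first step rests on the mod $2$
embedding criterion of \cite{ADOS}, which concerns right-angled Artin
groups of finite complexes. Our complex is infinite and periodic, and
we obtain only that a self-intersection class is divisible by $2$.
This is enough to thicken the square of the classifying space.
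Related phenomena for joins of polyhedra were found by Parsa \cite{Pa}
and Melikhov \cite{Me}.

Section~\ref{s:density} contains comparison rules for spectral density
functions, and Section~\ref{s:thick} contains the criterion for
thickening a square. Theorem~\ref{t:eleven} is proved in
Section~\ref{s:constr}, and Theorems~\ref{t:main} and~\ref{t:all} in
Section~\ref{s:closed}. Two elementary facts are left to the appendix.

\section{Preliminaries for the proof: Spectral density functions}
\label{s:density}
For nonnegative nondecreasing functions of small $\lambda>0$, we write
$F\dom F'$ if there are $C,\theta>0$ such that
\[
F(\lambda)\leq CF'(\lambda^\theta)+C\lambda^\theta
\quad\text{for all small }\lambda.
\]
This relation is transitive and compatible with finite sums. If
$F\dom F'$ and $F'(0^+)=0$, then $F(0^+)=0$. For $a>0$, the relation
$|\log\lambda|^{-a}\dom F$ is equivalent to a bound
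$F(\lambda)\geq c|\log\lambda|^{-a}$ for all small $\lambda$.

The functions $F_q$ are unchanged by induction to a larger group.
Restriction to a subgroup of finite index multiplies them by the
index. Chain homotopy equivalent complexes satisfy
$F_q(C)\dom F_q(C')\dom F_q(C)$. For these facts see
\cite[Chapter~2]{Lu02}.

The Laplacian of a tensor product is $\Delta\otimes1+1\otimes\Delta$.
This gives the K\"unneth formula for the $b_q$ and, with
$b=\sum_qb_q$, the inequalities
\begin{gather}
F_{p+q}(C\otimes C';2\lambda)\geq F_p(C;\lambda)F_q(C';\lambda),
\label{e:prod1}\\
\Phi(C\otimes C')\geq\Phi(C)\,b(C')+b(C)\,\Phi(C').\label{e:prod2}
\end{gather}

The next lemma is a form of the subexactness of \cite{LL}. Because
$F_q$ includes the kernel, it has a short proof.

\begin{lem}\label{l:exact}
If $0\to C'\to C\to C''\to0$ is exact, then
\begin{align}
F_q(C)&\dom F_q(C')+F_q(C''),\label{e:ex1}\\
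F_q(C'')&\dom F_q(C)+F_{q-1}(C'),\label{e:ex2}\\
F_q(C')&\dom F_q(C)+F_{q+1}(C'').\label{e:ex3}
\end{align}
\end{lem}

\begin{proof}
Let $\rk$ denote the $\Gamma$-dimension of the closure of the range.
Let $r(C;\lambda)$ be the infimum of $\rk R$ over the operators
\[
R=1-\partial H-K\partial:C_q\to C_q,
\]
where $H:C_q\to C_{q+1}$ and $K:C_{q-1}\to C_q$ are equivariant and
have norm at most $1/\lambda$. We claim that
\begin{equation}\label{e:rank}
F_q(C;\lambda/2)\leq r(C;\lambda)\leq F_q(C;\lambda).
\end{equation}
For the second inequality, take
$\Pi=\mathbf 1_{(\lambda^2,\infty)}(\Delta_q)$,
$H=\partial^*\Delta_q^{-1}\Pi$ and $K=\Delta_q^{-1}\Pi\partial^*$, so
that $R=1-\Pi$. For the first, note that $Rx=0$ implies
\[
\|x\|^2\leq\lambda^{-1}\|x\|\bigl(\|\partial^*x\|+\|\partial x\|\bigr)
\leq\sqrt2\,\lambda^{-1}\|x\|\,\langle\Delta_qx,x\rangle^{1/2}.
\]
So $R$ is injective on the range of
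$\mathbf 1_{[0,\lambda^2/4]}(\Delta_q)$.

Now write $C_j=C_j'\oplus C_j''$, so that $\partial$ is triangular.
Let $H,K$ be the direct sums of the operators just chosen for $C'$ and
$C''$. Then $R$ is triangular, with diagonal entries $R'$ and $R''$,
and therefore $\rk R^2\leq\rk R'+\rk R''$. Moreover,
\[
R^2=1-\partial(2H-H\partial H-HK\partial)-(2K-K\partial K)\partial,
\]
and the operators in parentheses have norm $O(\lambda^{-2})$. By
\eqref{e:rank},
\[
F_q(C;c\lambda^2)\leq F_q(C';\lambda)+F_q(C'';\lambda),
\]
which proves \eqref{e:ex1}.

The mapping cones of $C'\to C$ and $C\to C''$ are homotopy equivalent
to $C''$ and to the suspension of $C'$, respectively. Applying
\eqref{e:ex1} to them gives \eqref{e:ex2} and \eqref{e:ex3}.
\end{proof}

\begin{lem}\label{l:central}
Let $t$ be a central element of infinite order in $\Gamma$. If its
action on $C$ is equivariantly chain homotopic to the identity, then
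$F_q(C)\dom0$ for every $q$.
\end{lem}

\begin{proof}
Write $1-t=\partial S+S\partial$, and let
$\Pi=\mathbf 1_{(\lambda,\infty)}(|1-t|)$. Functions of $t$ are
equivariant and commute with $\partial$ and $S$. Taking
$S(1-t)^{-1}\Pi$ for both $H$ and $K$, we get $R=1-\Pi$. The spectral
distribution of $t$ on $\ell^2\Gamma$ is uniform on the unit circle.
Hence $\rk R=O(\lambda)$, and \eqref{e:rank} applies.
\end{proof}

\section{Preliminaries for the proof: Thickenings}\label{s:thick}
Throughout this section, $X$ is a finite connected CW complex of
dimension $p\geq3$, and $G=\pi_1X$. A \emph{thickening} of $X$ is a
homotopy equivalence $s:X\to V$, where $V$ is a compact manifold with
connected boundary and $\pi_1\partial V\to\pi_1V$ is an isomorphism.
We use the embedding theorem of Stallings and Wall \cite{Wa}.

\begin{thm}\label{t:wall}
Let $V$ be an $m$-manifold with $m\geq p+3$. Every
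$(2p-m+1)$-connected map $X\to V$ is homotopic to a thickening
$X\to V'$, where $V'\subset V$ is a submanifold of codimension zero.
\end{thm}

\subsection{The self-intersection class}
Let $D=H^p_c(\wt X;\ZZ)$. This $G$-module is generated by the classes
$[\sigma]$ dual to the oriented $p$-cells of $\wt X$. Consider the
group
\[
E(X)=H_c^{2p}\bigl((\wt X\times\wt X)/G;\ZZ\bigr)=(D\otimes D)_G
\]
with the involution $T(x\otimes y)=(-1)^py\otimes x$.

Let $V$ be a compact $2p$-manifold, and let $s:X\to V$ induce an
isomorphism of fundamental groups. The diagonal is a compact
cooriented submanifold of $(\wt V\times\wt V)/G$. Its Thom class pulls
back under the proper map induced by $\wt s\times\wt s$ to a class
$e(s)\in E(X)$. This class is unchanged by homotopies of $s$. It is
also unchanged if $V$ is replaced by a codimension zero submanifold
that contains $s(X)$ and has the same fundamental group.

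If $s_1,s_2$ are homotopic to $s$ and in general position, then
\begin{equation}\label{e:e}
e(s)=\sum_{(\sigma,\tau)\bmod G}
(\wt s_1\sigma\cdot\wt s_2\tau)\,[\sigma]\otimes[\tau].
\end{equation}
Here $\sigma,\tau$ are $p$-cells, the lifts are those given by the
homotopies, and the dot denotes the intersection number in $\wt V$.
Exchanging $s_1$ and $s_2$ shows that $Te(s)=e(s)$.

\subsection{Removing one dimension}

\begin{lem}\label{l:compress}
Let $p\geq4$, and let $s:X\to V$ be a thickening of dimension $2p$
with $e(s)\in(1+T)E(X)$. Then $X$ has a thickening of dimension
$2p-1$.
\end{lem}

\begin{proof}
By Poincar\'e duality,
$H_i(\wt V,\partial\wt V)\cong H_c^{2p-i}(\wt X)$. Both $\wt V$ and
$\partial\wt V$ are simply connected. By the Hurewicz theorem, the
pair is $(p-1)$-connected, and
\begin{equation}\label{e:PD}
\pi_p(\wt V,\partial\wt V)\to D,\qquad
d\mapsto\sum_\tau(d\cdot\wt s\tau)[\tau],
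\end{equation}
is an isomorphism.

We first change the thickening so that its class vanishes. Write
\[
e(s)=-(1+T)w,\qquad w=\sum_{\sigma\bmod G}[\sigma]\otimes d_\sigma,
\]
with $d_\sigma\in D$ and $d_{g\sigma}=gd_\sigma$. By \eqref{e:PD}, we
may regard the $d_\sigma$ as discs in $(\wt V,\partial\wt V)$.

Let $V'=\partial(V\times[0,1])$ be the double of $V$. The inclusion
$V\subset V'$ is $(p-1)$-connected. The double of $d_\sigma$ is a
$p$-sphere $S_\sigma$ in $\wt V'$ with
$S_\sigma\cdot\wt s\tau=d_\sigma\cdot\wt s\tau$. All these spheres
bound in $\wt V\times[0,1]$, so $S_\sigma\cdot S_\tau=0$. Define
$s':X\to V'$ by keeping $s$ on the $(p-1)$-skeleton and adding,
equivariantly, the sphere $S_\sigma$ to each cell $\sigma$. Then
\eqref{e:e} gives
\[
e(s')=e(s)+w+Tw=0.
\]
The map $s'$ is $(p-1)$-connected, so Theorem~\ref{t:wall} turns it
into a thickening. We may therefore assume that $e(s)=0$.

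Next, deform $s$ to a map $s_1$ sending the $(p-1)$-skeleton into
$\partial V$. The only obstruction to deforming all of $X$ into
$\partial V$ is the class in $H^p(X;D)$ of the equivariant cochain
\[
\sigma\mapsto o(\sigma)=[\wt s_1\sigma]\in
\pi_p(\wt V,\partial\wt V)=D.
\]
The map $o\mapsto\sum_{\sigma\bmod G}[\sigma]\otimes o(\sigma)$
identifies $H^p(X;D)$ with $E(X)$. By \eqref{e:e} and \eqref{e:PD},
it sends the obstruction to $e(s)=0$. So $s$ is homotopic to a map
$X\to\partial V$. This map is $(p-2)$-connected, hence $2$-connected,
and we conclude by Theorem~\ref{t:wall} with $m=2p-1$.
\end{proof}

\begin{prop}\label{p:square}
Let $s:X\to V$ be a homotopy equivalence to a compact $2p$-manifold
built from handles of index at most $p$. If $e(s)\in2E(X)$, then
$X\times X$ has a thickening of dimension $4p-1$.
\end{prop}

\begin{proof}
The handles of $V\times V$ have index at most $2p$, so $s\times s$ is
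a thickening. We have $E(X\times X)=E(X)\otimes E(X)$, with involution
$T\otimes T$. By \eqref{e:e}, $e(s\times s)=\pm e\otimes e$, where
$e=e(s)$.

Write $e=2y$. Since $2Ty=Te=e$,
\[
Ty\otimes e=2Ty\otimes y=2y\otimes y=y\otimes e.
\]
Consequently $(1+T\otimes T)(y\otimes e)=2y\otimes e=e\otimes e$, and
Lemma~\ref{l:compress} applies to $X\times X$.
\end{proof}

\section{Construction of the manifold with boundary}\label{s:constr}
We now prove Theorem~\ref{t:eleven}. Let $Q$ be the discrete
Heisenberg group, with generators $u,v$ and central element
$z=v^{-1}uvu^{-1}$. The construction starts from
\[
f=1+2u+2v\in\ZZ Q.
\]
This element has much spectrum near zero, although it is congruent to
$1$ modulo $2$.

\subsection{First step: quasimodes}

\begin{lem}\label{l:harper}
Multiplication by $f$ is injective on $\ell^2Q$. There is $c>0$ such
that, for all small $\lambda>0$,
\[
\tr_Q\mathbf 1_{[0,\lambda^2]}(f^*f)\geq c\,|\log\lambda|^{-2}.
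\]
\end{lem}

\begin{proof}
Every nonzero element of the group algebra of a torsion-free
elementary amenable group acts injectively on $\ell^2$ \cite{Li}. This
gives the first assertion.

Write $\ell^2Q=\bigoplus_nv^n\ell^2\langle u,z\rangle$, and take the
Fourier transform $u\mapsto e^{i\varphi}$, $z\mapsto e^{ih}$. Since
$uv^n=v^nz^nu$, left multiplication by $f$ becomes the direct integral
of the operators
\[
(f_{\varphi,h}\psi)_n=\mu(\varphi+nh)\psi_n+2\psi_{n-1},\qquad
\mu(\varphi)=1+2e^{i\varphi},
\]
on $\ell^2\ZZ$. We treat $h>0$ as a semiclassical parameter. The
function $|\mu|^2=5+4\cos\varphi$ increases strictly on $(-\pi,0)$,
and $|\mu|=2$ at $\varphi_0=-\arccos(-1/4)$. The interval
$I=[\varphi_0-1,\varphi_0+1]$ lies in $(-\pi,0)$.

Let $\varphi\in[\varphi_0-h,\varphi_0]$, and let $n_-\leq n\leq n_+$
be the integers with $\varphi+nh\in I$. Define $\psi$ by $\psi_0=1$,
by the recursion
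\[
\mu(\varphi+nh)\psi_n+2\psi_{n-1}=0\qquad(n_-<n\leq n_+),
\]
and by $\psi_n=0$ outside $[n_-,n_+]$. As $n$ moves away from $0$ in
either direction, $|\psi_n|$ does not increase. It is multiplied by at
most a fixed number less than $1$ at each step with
$|\varphi+nh-\varphi_0|\geq1/2$. There are at least $1/(2h)-2$ such
steps on each side. The sequence $f_{\varphi,h}\psi$ is supported at
$n_-$ and $n_++1$. Hence, for some $c_0>0$ and all small $h$,
\[
\|f_{\varphi,h}\psi\|\leq e^{-c_0/h}\|\psi\|,
\]
uniformly in $\varphi\in[\varphi_0-h,\varphi_0]$.

Set
\[
\Pi_{\varphi,h}=\mathbf 1_{[0,\lambda^2]}(f_{\varphi,h}^*f_{\varphi,h}),
\qquad
\rho(\varphi,h)=\langle\Pi_{\varphi,h}\delta_0,\delta_0\rangle.
\]
By translation, the $n$-th diagonal entry of $\Pi_{\varphi,h}$ is
$\rho(\varphi+nh,h)$. Suppose that
$0<h\leq h_\lambda=c_0/\log(2/\lambda)$. Then
$\|(1-\Pi_{\varphi,h})\psi\|\leq\frac12\|\psi\|$. So the compression
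of $\Pi_{\varphi,h}$ to $[n_-,n_+]$ has trace at least $3/4$.
Integrating over $\varphi\in[\varphi_0-h,\varphi_0]$, we find
$\int_I\rho(\varphi,h)\,d\varphi\geq3h/4$. Therefore
\[
\tr_Q\mathbf 1_{[0,\lambda^2]}(f^*f)
=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\rho\,d\varphi\,dh
\geq\frac{3h_\lambda^2}{32\pi^2}.\qedhere
\]
\end{proof}

Consider the $2$-complex of the presentation
\[
\langle u,v,w\mid w\cdot uw^2u^{-1}\cdot vw^2v^{-1}\rangle.
\]
Its fundamental group maps onto $Q$ by $w\mapsto1$. In the associated
$Q$-covering, the second boundary map $\ZZ Q\to(\ZZ Q)^3$ is
$x\mapsto(0,0,xf)$.

Let $L$ be the barycentric subdivision of a triangulation of this
complex, and let $\Lambda\to L$ be the $Q$-covering. Then $L$ is a
flag complex, and so is its covering $\Lambda$. Lemma~\ref{l:harper}
and the congruence $f\equiv1\pmod2$ give
\begin{equation}\label{e:Lambda}
b_2(\Lambda)=0,\qquad|\log\lambda|^{-2}\dom F_2(\Lambda),\qquad
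H^2_c(\Lambda;\ZZ)=2H^2_c(\Lambda;\ZZ).
\end{equation}

\subsection{Second step: an aspherical complex}
Each vertex $\nu$ of $L$ has a colour in $\{0,1,2\}$, namely the
dimension of the simplex of which it is the barycentre. Take one copy
of $\RR^2$ for each colour. For each vertex $\nu$, draw in the plane
of its colour a simple closed polygon $\ell_\nu$ and a segment $J_\nu$
joining the origin to $\ell_\nu$. We require that the polygons bound
disjoint closed discs. The segments meet each other only at the
origin, and $J_\nu$ meets the discs only at its endpoint on
$\ell_\nu$.

Define polyhedra in $(\RR^2)^3=\RR^6$ by
\[
P=\bigcup_{\sigma\in L}\prod_{\nu\in\sigma}(J_\nu\cup\ell_\nu),
\qquad
P_0=\bigcup_{\sigma\in L}\prod_{\nu\in\sigma}J_\nu,
\]
where the coordinates whose colours do not occur in $\sigma$ are zero.
Let $A\subset P$ consist of the points having at least one of their
three coordinates on a polygon. Then $P=A\cup P_0$. The intersection
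$A\cap P_0$ is a copy of $L$, and $P_0$ is the cone on it. Collapsing
each $\ell_\nu$ to the endpoint of $J_\nu$ gives a retraction
$r:A\to L$.

Let $B$ be the closed $3$-dimensional nilmanifold with fundamental
group $Q$. Let $g:L\to B$ be a cellular map inducing $\pi_1L\to Q$. We
replace the cone $P_0$ by the mapping cylinder of $g$:
\[
X=A\cup_L\bigl(L\times[0,1]\bigr)\cup_gB,\qquad X_0=A\sqcup B\subset X.
\]
This is a finite connected $3$-complex. Put $G=\pi_1X$.

\begin{lem}\label{l:asph}
The complex $X$ is aspherical, and $G=\mathcal A_\Lambda\rtimes Q$,
where $\mathcal A_\Lambda$ is the right-angled Artin group of
$\Lambda$. Each $\ell_\nu$ has infinite order in $G$.
\end{lem}

\begin{proof}
The maps $g\circ r$ and $g$ define a retraction $X\to B$. Pull back
the universal covering of $B$, and collapse the contractible
subcomplex $\wt B$ to a point. The result is
\[
\bigcup_{\sigma\in\Lambda}\prod_{\nu\in\sigma}(J_\nu\cup\ell_\nu),
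\]
where there is now one segment and one polygon for each vertex of
$\Lambda$. Collapsing the segments is a homotopy equivalence to the
Salvetti complex $\bigcup_{\sigma\in\Lambda}(S^1)^\sigma$. As
$\Lambda$ is flag, this complex is a classifying space for
$\mathcal A_\Lambda$ (see \cite{Da08}, and exhaust $\Lambda$ by finite
full subcomplexes). The polygons represent the standard generators.
\end{proof}

\subsection{Third step: the spectrum of the complex}

\begin{lem}\label{l:specX}
We have $b_3(X)=0$ and $|\log\lambda|^{-2}\dom F_3(X)$.
\end{lem}

\begin{proof}
Let $\wt X_0$ be the full preimage of $X_0$ in $\wt X$. The chain
complex of $(\wt X,\wt X_0)$ is induced from that of $\Lambda$, with
degrees raised by one. By \eqref{e:Lambda}, \eqref{e:ex1} and
\eqref{e:ex2}, it suffices to show that $F_q(\wt X_0)\dom0$ for all
$q$.

The cellular chains of $\wt B$ form a free resolution of $\ZZ$. The
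central element $z$ therefore acts by a map chain homotopic to the
identity, and Lemma~\ref{l:central} handles the part over $B$.

For the part over $A$, enumerate the vertices $\nu_1,\nu_2,\dots$ of
$L$. Let $A_j$ be the set of points of $P$ with a coordinate on one of
$\ell_{\nu_1},\dots,\ell_{\nu_j}$. The points with a coordinate on
$\ell_{\nu_j}$ form a product $\ell_{\nu_j}\times P'$, with $P'$
connected. This product meets $A_{j-1}$ in a set
$\ell_{\nu_j}\times P''$.

Let $G'$ be the image of $\pi_1(\ell_{\nu_j}\times P')$ in $G$. The
relative chain complex over $(A_j,A_{j-1})$ is induced from the
$G'$-covering of the pair $\ell_{\nu_j}\times(P',P'')$. The class of
$\ell_{\nu_j}$ is central in $G'$ and has infinite order. A full
rotation of the first factor lifts to an equivariant homotopy between
its action and the identity. So Lemma~\ref{l:central} applies to each
step of the filtration, and we conclude by \eqref{e:ex1}.
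\end{proof}

\subsection{Fourth step: divisibility by two}

\begin{lem}\label{l:even}
There is a homotopy equivalence $s:X\to V$ to a compact $6$-manifold
built from handles of index at most $3$, such that $e(s)\in2E(X)$.
\end{lem}

\begin{proof}
Let $V_0$ be the disjoint union of $B\times D^3$ and a smooth regular
neighbourhood of $A$ in $\RR^6$. It is parallelizable, has handles of
index at most $3$, and has $X_0$ as a deformation retract.

We attach one handle for each cell of $X\setminus X_0$. At every stage
the manifold has a spine of dimension at most $3$. An attaching sphere
has dimension $i\leq2$. By general position, it can be pushed off the
spine into the $5$-dimensional boundary, and embedded there. Its
normal bundle is stably trivial of rank $5-i>i$, hence trivial. Since
$\pi_iO(5-i)\to\pi_iO(6)$ is onto, the framing can be chosen so that
the parallelization extends over the handle. We arrive at a homotopy
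equivalence $s:X\to V$ that extends the inclusion $X_0\subset V_0$.

The subcomplex $X_0$ can be moved off itself in $V_0$. For $B$, use
the factor $D^3$. For $A$, move every polygon slightly into the open
disc that it bounds, dragging the end of its segment along. The
product of these three planar homotopies moves $A$ inside $V_0$. At
the end, each point has a coordinate in one of the open discs, and so
lies outside $P$.

It follows that $e(s)$ restricts to zero on
$(\wt X_0\times\wt X_0)/G$. Hence it is an integral combination of
classes $[\sigma]\otimes[\tau]$ in which at least one of the two cells
lies outside $\wt X_0$. The class of such a cell belongs to the image
in $D$ of
\[
H_c^3(\wt X,\wt X_0;\ZZ)\cong\bigoplus_{G/Q}H^2_c(\Lambda;\ZZ).
\]
By \eqref{e:Lambda}, it is divisible by $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eleven}]
By Lemma~\ref{l:even} and Proposition~\ref{p:square}, $X\times X$ has
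a thickening $N_0$ of dimension $11$. It is aspherical by
Lemma~\ref{l:asph}, and its fundamental group is residually finite by
Lemma~\ref{l:rf}. Lemma~\ref{l:specX} gives $b_6(N_0)=b_3(X)^2=0$.
Together with \eqref{e:prod1}, it also gives
$|\log\lambda|^{-4}\dom F_6(N_0)$.
\end{proof}

\section{Closed case and heat decay}\label{s:closed}

\subsection{The reflection trick}
We recall the construction of Davis; see \cite{Da83} and
\cite[Chapters~10 and~11]{Da08}. Let $N$ be a compact aspherical
$n$-manifold with nonempty boundary. Let $K$ be a smooth triangulation
of $\partial N$, let $K'$ be its barycentric subdivision, and let
$\wt K'$ be the preimage of $K'$ in $\wt N$. Denote by $W$ the
right-angled Coxeter group of the flag complex $\wt K'$.

Glue copies of $\wt N$, indexed by $W$, along the cells dual to the
vertices of $\wt K'$. This gives a contractible smooth manifold $U$,
on which $\Gamma=W\rtimes\pi_1N$ acts properly and cocompactly. The
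kernel of the natural homomorphism
\[
\Gamma\to(\ZZ/2)^{\{\text{vertices of }K'\}}
\]
acts freely and preserves the orientation. The quotient $M(N,K)$ of
$U$ by this kernel is a closed aspherical $n$-manifold. If $\pi_1N$ is
residually finite, then so is $\pi_1M(N,K)$, by Lemma~\ref{l:rf}.

When $N$ is the $j$-simplex and $K$ is its boundary, we write $W_j$,
$\Sigma_j$ and $Z_j$ for $W$, $U$ and $M(N,K)$. Thus $\Sigma_j$ is the
Davis cube complex of $W_j$. For $j=0$, we take a point with the
trivial group. We need the following theorem of Avramidi, Okun and
Schreve \cite[Theorem~1.1(1)]{AOS24}.

\begin{thm}\label{t:AOS}
The $L^2$-Betti numbers $b_q(Z_j)$ vanish for $q\neq j/2$.
\end{thm}

Return to a general $N$, and remove an open collar of the boundary
from every copy of $\wt N$ in $U$. What remains is a subspace
$U_{-1}\cong\Gamma\times_{\pi_1N}\wt N$. Collapsing each of its
components to a point turns $U$ into the Davis cube complex of $W$. So
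$U$ is obtained from $U_{-1}$ by attaching cubes with truncated
corners. There is one cube of dimension $\dim\sigma+1$ for each
simplex $\sigma$ of $\wt K'$ and each coset in $W/W_\sigma$, where
$W_\sigma$ is generated by the vertices of $\sigma$.

A simplex $\sigma$ is a chain of lifted simplices of $K$. Let $U_j$ be
the union of $U_{-1}$ and the cubes for which the largest member of
this chain has dimension at most $j$. Then
\[
U_{-1}\subset U_0\subset\dots\subset U_{n-1}=U.
\]
A chain whose largest member is a given $j$-simplex $\kappa$ consists
of $\kappa$ and a possibly empty chain of proper faces of $\kappa$.
The generators of $W$ indexed by the faces of $\kappa$ generate a
subgroup $W_j\times\ZZ/2$. Hence the chain complex of $(U_j,U_{j-1})$
has one direct summand for each $j$-simplex of $K$. Each summand is
induced from the $(W_j\times\ZZ/2)$-pair
$\Sigma_j\times([-1,1],\{\pm1\})$. If $K$ has $k_j$ simplices of
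dimension $j$, we obtain
\begin{equation}\label{e:filt}
F_q(U_{-1})=F_q(N),\qquad
F_q(U_j,U_{j-1})=\frac{k_j}{2}\,F_{q-1}(\Sigma_j).
\end{equation}

\subsection{Spectrum above the middle degree}
Set
\[
\Psi_n=\sum_{\substack{1\leq j\leq n\\ j\equiv n\ (\mathrm{mod}\ 2)}}
\Phi(Z_j).
\]

\begin{lem}\label{l:walls}
If $0\leq j<n$ and $q>\lceil j/2\rceil$, then
$F_q(\Sigma_j)\dom\Psi_n$.
\end{lem}

\begin{proof}
Theorem~\ref{t:AOS} gives
\begin{equation}\label{e:parity}
F_q(\Sigma_j)\dom\Psi_n\quad
\text{if }j\leq n,\ \ j\equiv n\ (\mathrm{mod}\ 2),\ \ q\neq j/2.
\end{equation}
For the other parity we use induction on $j$, the case $j=0$ being
trivial.

Suppose that $n$ is odd, $j=2i$ and $q>i$. Applying \eqref{e:filt} and
\eqref{e:ex1} to $U=\Sigma_j$, we get
\[
F_q(\Sigma_j)\dom\sum_{l<2i}F_{q-1}(\Sigma_l).
\]
The terms with odd $l$ are covered by \eqref{e:parity}. Those with
even $l$ are covered by the induction hypothesis, since
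$q-1>i-1\geq l/2$.

Suppose that $n$ is even, $j=2i+1$ and $q>i+1$. This time take
$U=\Sigma_{j+1}$. By \eqref{e:filt}, \eqref{e:ex2} and \eqref{e:ex1},
\begin{align*}
F_q(\Sigma_j)&\dom F_{q+1}(U,U_{j-1})\dom F_{q+1}(U)+F_q(U_{j-1})\\
&\dom F_{q+1}(\Sigma_{j+1})+\sum_{l\leq2i}F_{q-1}(\Sigma_l).
\end{align*}
The first term is covered by \eqref{e:parity}. The others are covered
by the induction hypothesis, since $q-1>i\geq\lceil l/2\rceil$.
\end{proof}

\begin{prop}\label{p:close}
Let $N$ and $K$ be as above. If $q>(n+1)/2$ and $b_q(N)=0$, then
\[
F_q(N)\dom\Phi(M(N,K))+\Psi_n.
\]
\end{prop}

\begin{proof}
By \eqref{e:filt} and \eqref{e:ex1},
\[
F_q(U)\dom F_q(N)+\sum_{j<n}F_{q-1}(\Sigma_j).
\]
For $j<n$ we have $q-1>j/2$. So the right side tends to zero with
$\lambda$, by the hypothesis and Theorem~\ref{t:AOS}. Thus $b_q(U)=0$,
and consequently $F_q(U)\dom\Phi(M(N,K))$.

Now \eqref{e:ex3}, \eqref{e:ex1} and \eqref{e:filt} give
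\[
F_q(N)\dom F_q(U)+F_{q+1}(U,U_{-1})
\dom\Phi(M(N,K))+\sum_{j<n}F_q(\Sigma_j).
\]
Since $q>n/2\geq\lceil j/2\rceil$, Lemma~\ref{l:walls} bounds the last
sum.
\end{proof}

\subsection{End of the proofs}
Let $m=2$ or $m=3$, and take
\[
N=N_0^m,\qquad n=11m,\qquad q=6m.
\]
Then $q>(n+1)/2$. As $N_0$ is homotopy equivalent to a $6$-complex,
$b_q(N)=b_6(N_0)^m=0$. By \eqref{e:prod1}, we have
$|\log\lambda|^{-4m}\dom F_q(N)$. For any choice of $K$,
Proposition~\ref{p:close} therefore gives
\begin{equation}\label{e:final}
\Phi(M(N,K);\lambda)+\Psi_{11m}(\lambda)\geq c\,|\log\lambda|^{-4m}
\end{equation}
for some $c>0$ and all small $\lambda$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The left side of \eqref{e:final} is a finite sum of functions
$\Phi(Y)$. Each $Y$ is a closed aspherical manifold with residually
finite fundamental group. Its dimension is at most $11m$ and has the
parity of $m$. For at least one $Y$,
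\[
\limsup_{\lambda\to0^+}|\log\lambda|^{4m}\,\Phi(Y;\lambda)>0.
\]
A closed surface of genus $2$ has $b_1=2$. By \eqref{e:prod2}, the
last inequality persists when $Y$ is multiplied by such surfaces. For
$m=2$ this reaches every even dimension from $22$ on, and for $m=3$
every odd dimension from $33$ on. Finally, $\Phi$ is a finite sum over
the degrees, so one degree has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Take $m=2$. By Lemma~\ref{l:euler}, we can choose $K$ so that every
factor of
\[
M=M(N_0^2,K)\times Z_2\times Z_4\times\dots\times Z_{22}
\]
has nonzero Euler characteristic, and hence a nonzero $L^2$-Betti
number. This manifold is closed and aspherical, of dimension
$22+132=154$. By \eqref{e:prod2}, $\Phi(M)$ is at least a positive
multiple of the left side of \eqref{e:final}. This proves the lower
bound. The upper bound is that of \cite{Lu94}, since $\pi_1M$ is
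residually finite.

The lower bound also holds for the Hodge Laplacians, because it is
stable under dilations of $\lambda$. The estimate for the heat trace
follows from $e^{-tx}\geq e^{-1}$ for $0<x\leq1/t$.
\end{proof}

\appendix
\section{Residual finiteness and Euler characteristics}

\begin{lem}\label{l:rf}
Let $Y$ be a regular covering of a finite flag complex, with
residually finite deck group $\pi$. Let $\mathcal G_Y$ be the
right-angled Artin or Coxeter group of $Y$. Then
$\mathcal G_Y\rtimes\pi$ is residually finite.
\end{lem}

\begin{proof}
It suffices to treat a nontrivial element of $\mathcal G_Y$. It is a
word in a finite set $S$ of vertices. Only finitely many elements of
$\pi$ send a vertex of $S$ into $S$ or to a neighbour of $S$. Choose a
normal subgroup $\pi'$ of finite index that contains none of them
except the identity. Then $S$ spans the same full subcomplex in
$Y/\pi'$ as in $Y$. Hence our element survives in
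$\mathcal G_{Y/\pi'}\rtimes(\pi/\pi')$. This group is finitely
generated and linear, so it is residually finite.
\end{proof}

\begin{lem}\label{l:euler}
Let $n\geq2$ be even. Then $\chi(Z_n)\neq0$. Every compact aspherical
$n$-manifold $N$ with nonempty boundary has a boundary triangulation
$K$ such that $\chi(M(N,K))\neq0$.
\end{lem}

\begin{proof}
Write $\chi^{(2)}$ for the alternating sum of the $\Gamma$-dimensions
of the chain groups, and put $\chi_j=\chi^{(2)}(\Sigma_j)$. The number
$\chi(M(N,K))$ is a positive multiple of $\chi^{(2)}(U)$. The
filtration of $U$ gives
\[
\chi^{(2)}(U)=\chi(N)-\frac12\sum_{j<n}k_j\chi_j.
\]
For a simplex this reads
$\chi_j=1-\frac12\sum_{l<j}\binom{j+1}{l+1}\chi_l$. So the series
$y=\sum_j\chi_jx^{j+1}/(j+1)!$ satisfies $(1+e^x)y=2(e^x-1)$, that is,
$y=2\tanh(x/2)$. Hence $\chi_j\neq0$ exactly when $j$ is even.

Now perform a stellar subdivision of one $(n-1)$-simplex of $K$. This
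increases $k_j$ by $\binom nj=\binom{n+1}{j+1}-\binom n{j+1}$ for
$j<n-1$. Since $\chi_{n-1}=0$, the recursion shows that
$\chi^{(2)}(U)$ changes by
\[
(\chi_n-1)-(\chi_{n-1}-1)=\chi_n\neq0.
\]
At least one of the two triangulations is therefore suitable.
\end{proof}

\end{document}
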